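\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rmld}{\operatorname{rmld}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Bez}{\operatorname{Bez}}

\title{Maximum likelihood degrees of tree and Toeplitz covariance models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximum likelihood degree of the Brownian motion model on an arbitrary phylogenetic tree. It is the constant term of a polynomial obtained by applying one explicit linear operator at each internal vertex. A formula was previously known only for star trees. We also show that the maximum likelihood degree of the Toeplitz covariance model is a Delannoy number, and that the maximum likelihood degree of every real linear covariance model containing a positive definite matrix is odd.
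\end{abstract}

\section{Introduction}

Let $\cL$ be a linear subspace of the space $\mathbb S^n$ of complex symmetric $n\times n$ matrices, and assume that $\cL$ contains an invertible matrix. The Gaussian model with covariance matrices in $\cL$ has \textbf{log-likelihood function}
\[
\ell_S(\Sigma) := -\log\det\Sigma-\trace(S\Sigma^{-1}).
\]
Its \textbf{maximum likelihood (ML) degree} counts the critical points of $\ell_S$ on the invertible locus of $\cL$, for general $S\in\mathbb S^n$. As in \cite{EFSS21} we denote this number by $\rmld(\cL)$, since it is the \emph{reciprocal} ML degree when $\cL$ is viewed as a space of concentration matrices.

Sturmfels, Timme, and Zwiernik \cite{STZ20} computed $\rmld(\cL)$ numerically for small members of several families used in statistics. Formulas have since been found for pencils \cite{CMR20,FMS21}, for general spaces of small dimension \cite{Man21}, and for spaces of diagonal matrices \cite{EFSS21}. Here we treat the tree models of Felsenstein \cite{Fel73} and the Toeplitz models of Anderson \cite{And70}.

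\medskip
Let $T$ be a tree with leaves $0,1,\ldots,n$, where $n\geq 2$, and with no vertex of degree two. Root $T$ at the leaf $0$, and let $\rho$ be the neighbor of $0$. For a vertex $v\neq 0$, let $e_v\in\{0,1\}^n$ be the indicator vector of the leaves at or below $v$. The \textbf{Brownian motion tree model} is the space $\cL_T$ with basis $\{e_ve_v^T\}_{v\neq 0}$.

Fix any odd integer $d\geq n$, and let $R=\QQ[z]/(z^{d+1})$. We represent $p\in R$ by a polynomial of degree at most $d$, so that $p(1)\in \QQ$ and $p^\vee:=z^{d+1}p(1/z)\in R$ are defined. Define linear operators $J$ on $R$ and $\Pi$ on $R^2$ by
\begin{align*}
Jp&:=\frac{1+z}{1-z}\big(p(1)-p-p^\vee\big),\\
\Pi(F,G)&:=\big(J(2F-G)-F,\ \ JF-F-F^\vee+F(1)-G(1)\big).
\end{align*}
Our main result expresses the ML degree of every tree model in terms of $\Pi$.

\begin{thm}\label{thm:main}
Attach a pair $(f_v,g_v)\in R^2$ to each vertex $v\neq 0$ of $T$ by
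\[
(f_v,g_v)=\begin{cases}
(1+z-2z^d,\ 1-2z^d) & \text{if $v$ is a leaf,}\\
\Pi\big(\prod_c f_c,\ \prod_c g_c\big) & \text{otherwise,}
\end{cases}
\]
where $c$ runs over the children of $v$. Then we have
\[
\rmld(\cL_T)=f_\rho(0).
\]
\end{thm}

The formula takes $O(n)$ operations in $R$ to evaluate. If $F$ and $G$ are the two products at $\rho$, it reads $\rmld(\cL_T)=2F(1)-G(1)-2F(0)$. For the star tree, $F=(1+z)^n-2nz^d$ and $G=1-2nz^d$ give $2^{n+1}-2n-3$. This is the main theorem of Coons, Cox, Maraj, and Nometa \cite{CCMN24}, who also proved independence of the root, and who left open the case of trees with several internal vertices. The formula for all trees in \cite{BCEMR21} counts critical points of a different function, the dual likelihood.

The \textbf{caterpillar} is the binary tree whose clades are $\{1,\ldots,i\}$ for $2\le i\le n$. Taking the indicator vectors of the sets $\{1,\ldots,i\}$, $1\le i\le n$, as a basis shows that its model is congruent to the space of tridiagonal matrices.

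\begin{cor}\label{cor:cat}
Let $\mu_n$ be the ML degree of the caterpillar model, or equivalently of the model of tridiagonal $n\times n$ covariance matrices. Then we have
\[
\sum_{n\geq 1}\mu_nt^n=\frac{1+2t+2t^2-\sqrt{1-4t-4t^2}}{2(2+t+t^2)} .
\]
In particular, $\mu_n\sim c\,n^{-3/2}(2+2\sqrt2)^n$ for a constant $c>0$.
\end{cor}

For $n=2,\ldots,9$ we obtain $1,1,5,17,61,233,917,3697$. The first seven values agree with the Gr\"obner basis computations in \cite[Proposition 4.1]{SUZ20}. They are stated there for all binary trees, but the ML degree does depend on the shape of a binary tree; see Example~\ref{ex:13}.

\medskip
Our second result concerns the space $\operatorname{Toep}_n$ of symmetric Toeplitz matrices. The \textbf{Delannoy number} $D(a,b)=\sum_j\frac{(a+b-j)!}{j!\,(a-j)!\,(b-j)!}$ counts lattice paths from $(0,0)$ to $(a,b)$ with steps $(1,0)$, $(0,1)$, and $(1,1)$.

\begin{thm}\label{thm:toep}
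For all $n\geq1$ we have $\rmld(\operatorname{Toep}_n)=D\big(\lfloor \frac n2\rfloor,\lfloor \frac{n-1}2\rfloor\big)$.
\end{thm}

This sequence begins $1,1,3,5,13,25,63,129$. All of the numbers above are odd. Oddness was proved for diagonal models in \cite{EFSS21}, where it was also noticed in the tables for general models. It holds for every model that contains a nondegenerate Gaussian distribution.

\begin{thm}\label{thm:odd}
If $\cL$ is defined over $\mathbb R$ and contains a positive definite matrix, then $\rmld(\cL)$ is odd.
\end{thm}

Both computations start from the following known description of the ML degree. It is \cite[Theorem 1.3(1)]{DGS22} applied to the projective variety of inverses of matrices in $\cL$, which is smooth away from $\{\det=0\}$.

\begin{prop}\label{prop:euler}
Let $r=\dim\cL$, and let $U_S=\{\Sigma\in\cL\mid \det\Sigma\neq0,\ \trace(S\Sigma^{-1})=1\}$. For general $S$ we have $\rmld(\cL)=(-1)^{r-1}\chi(U_S)$.
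\end{prop}

\begin{rem}
For a tree, we rewrite $\chi(U_S)$ as an integral with respect to the Euler characteristic \cite{Vir88} over the positions of the internal vertices in $\CC^d$. This imitates the passage from the parametric form of a Feynman integral to its momentum and position forms; compare \cite{BBKP19}. We evaluate the integral with a product formula for Chern--Schwartz--MacPherson classes of general translates. Such formulas are known for complete homogeneous spaces \cite{Sch17} and for tori \cite{Est18}. The version we need takes place on a log homogeneous variety in the sense of \cite{Bri07}, and we prove it here.
\end{rem}

\noindent\textbf{Outline.}
Section~\ref{sec:cones} turns $\rmld(\cL_T)$ into an iterated convolution of constructible functions on $\CC^d$. Section~\ref{sec:trans} assigns a pair of polynomials to each such function and proves the product formula. In Section~\ref{sec:conv} we show that convolution acts on these pairs as $-\Pi$. Section~\ref{sec:ind} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:cat}. Theorems~\ref{thm:toep} and~\ref{thm:odd} are proved in Section~\ref{sec:toep}.

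\subsection*{Notation}
We write $[P]$ for $1$ or $0$ according as the statement $P$ is true or false, $[z^i]p$ for a coefficient of $p$, and $m_+=\max(m,0)$. Integrals of constructible functions are taken with respect to the Euler characteristic $\chi$. They satisfy Fubini's theorem, and we set $(\varphi*\psi)(x)=\int_y\varphi(x-y)\psi(y)$. An integral that depends on parameters is a constructible function of them. Its general value can therefore be found by choosing the parameters generally one after another, in any order.

\section{Isotropic cones and Euler integrals}\label{sec:cones}

Let $V=\CC^d$, with its standard bilinear form $\langle\ ,\ \rangle$ and quadratic form $q(x)=\langle x,x\rangle$. We view elements of $V^n$ as $n\times d$ matrices. Recall that a closed cone has Euler characteristic $1$, and that a nonzero level set of a nondegenerate quadratic form on $\CC^N$ has Euler characteristic $1-(-1)^N$. Our first step applies to any $\cL$, and removes the determinant and the inverse from the problem.

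\begin{prop}\label{prop:link}
Let $Z=\{k\in V^n\mid \trace(k^T\Sigma k)=0\text{ for all }\Sigma\in\cL\}$. For general $x\in V^n$ we have
\[
\rmld(\cL)=(-1)^{nd+r}\,\chi\big(\{k\in Z\mid \trace(k^Tx)\neq1\}\big).
\]
\end{prop}

\begin{proof}
Since $d\geq n$, the matrix $x$ has rank $n$ and $S=xx^T$ is general. We compute in two ways the Euler characteristic of
\[
W=\{(\Sigma,k)\in\cL\times V^n\mid 2\trace(k^Tx)-\trace(k^T\Sigma k)=1\}.
\]
The fiber of $W$ over $k\notin Z$ is an affine space, and $\chi(V^n\setminus Z)=0$. The fiber over $k\in Z$ is $\cL$ if $2\trace(k^Tx)=1$, and is empty otherwise. As $Z$ is a cone, $\chi(W)=\chi(Z\cap\{\trace(k^Tx)=1\})$.

If $\Sigma$ is singular, there is a $k_0$ with $\Sigma k_0=0$ and $\trace(k_0^Tx)\neq0$. The fiber over $\Sigma$ then meets each line of direction $k_0$ exactly once, and has Euler characteristic $1$. If $\Sigma$ is invertible, put $k'=k-\Sigma^{-1}x$. The fiber is given by $\trace(k'^T\Sigma k')=\trace(S\Sigma^{-1})-1$, so its Euler characteristic is $1-(-1)^{nd}[\Sigma\notin U_S]$. The invertible locus of $\cL$ has Euler characteristic $0$, whence $\chi(W)=1+(-1)^{nd}\chi(U_S)$. Now use $\chi(Z)=1$ and Proposition~\ref{prop:euler}.
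\end{proof}

We will use two elementary rules. For cones $Z_1,Z_2$ carrying linear forms $\lambda_1,\lambda_2$, and for a linear subspace $A\subseteq V$, a vector $k\in V$, and $c\in\CC$, we have
\begin{align}
\int_{Z_1\times Z_2}[\lambda_1+\lambda_2\neq1]&=\int_{Z_1}[\lambda_1\neq1]\cdot\int_{Z_2}[\lambda_2\neq1],\label{eq:R1}\\
\int_{y\in A}[\langle k,y\rangle+c\neq1]&=[k\in A^\perp]\,[c\neq1].\label{eq:R2}
\end{align}
For \eqref{eq:R1}, the pushforward of $1_{Z_i}$ under $\lambda_i$ has the form $a_i1_\CC+b_i1_{\{0\}}$, and both sides equal $b_1b_2$. Rule \eqref{eq:R2} holds because the complement of an affine hyperplane has Euler characteristic $0$.

Let $C=\{q=0\}\subset V$ be the isotropic cone. Let $A\subseteq V$ be a nondegenerate subspace of dimension $j$, and let $\pi_A$ be the orthogonal projection onto $A^\perp$. The \textbf{wave} of $A$ is the function
\begin{equation}\label{eq:wave}
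w_A(x):=\int_{k\in C\cap A^\perp}[\langle k,x\rangle\neq1]=[\pi_Ax=0]+(-1)^j[q(\pi_Ax)\neq0].
\end{equation}
To see the second equality, consider the slice $\langle k,x\rangle=1$ of $C\cap A^\perp$. It is empty if $\pi_Ax=0$, and it is an affine space if $\pi_Ax$ is nonzero and isotropic. Otherwise it is a nonzero level set of a nondegenerate form on $\CC^{d-j-1}$. We abbreviate $w_{\{0\}}$ to $w$. Rules \eqref{eq:R1} and \eqref{eq:R2} give
\begin{equation}\label{eq:idem}
w*1_A=w_A\qquad\text{and}\qquad w*w_A=w_A .
\end{equation}

\begin{prop}\label{prop:integral}
Let $x_1,\ldots,x_n\in V$ be general. Define functions on $V$ by $u_i(x)=w(x-x_i)$ for a leaf $i\neq0$, and by $u_v=w*\prod_cu_c$ for an internal vertex $v$ with children $c$. If $T$ has $m$ internal vertices, then $\rmld(\cL_T)=(-1)^m u_\rho(0)$.
\end{prop}

\begin{proof}
Set $x_0=0$, and write $v'$ for the parent of $v$. By definition, $u_\rho(0)$ is the integral of $\prod_{v\neq0}w(x_v-x_{v'})$ over the positions $x_v\in V$ of the internal vertices. By \eqref{eq:R1}, this product equals
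\[
\int_{(k_v)\in C^{n+m}}\Big[\sum_{v\neq0}\langle k_v,x_v-x_{v'}\rangle\neq1\Big].
\]
By \eqref{eq:R2}, integrating out $x_v$ imposes $k_v=\sum_ck_c$. Thus $k_v=e_v^Tk$, where $k$ has rows $k_1,\ldots,k_n$, and the conditions $k_v\in C$ define the cone $Z$ of Proposition~\ref{prop:link}. Hence $u_\rho(0)=\int_Z[\trace(k^Tx)\neq1]$. Finally $nd+r\equiv m \pmod 2$, since $r=n+m$ and $d$ is odd.
\end{proof}

\section{A transversality theorem}\label{sec:trans}

Let $Q=\PP C$, a smooth quadric in the hyperplane at infinity of $\PP^d\supset V$. Let $Y$ be the blow-up of $\PP^d$ along $Q$. The boundary $D=Y\setminus V$ consists of the strict transform $D_1\cong\PP^{d-1}$ of the hyperplane at infinity and the exceptional divisor $D_2$. Write $\cT_Y=T_Y(-\log D)$. The connected group of similarities $\Gamma=V\rtimes(\CC^*\times SO(V))$ acts on $Y$ with the four orbits $V$, $D_1\setminus D_2$, $D_2\setminus D_1$, and $D_1\cap D_2\cong Q$.

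\begin{lemma}\label{lem:loghom}
The Lie algebra of $\Gamma$ generates $\cT_Y$ at every point.
\end{lemma}

\begin{proof}
The locus where this fails is closed and $\Gamma$-stable, so it suffices to check one point of the unique closed orbit $D_1\cap D_2$. Choose coordinates with $q=x_1x_2+x_3^2+\cdots+x_d^2$. Then $\alpha=x_1/q$, $\beta=q/x_1^2$, and $x_i/x_1$ for $i\geq3$ are local coordinates centered at such a point, with $D=\{\alpha\beta=0\}$. The dilations and the maps $(x_1,x_2)\mapsto(\lambda x_1,\lambda^{-1}x_2)$ fix the point, and they act on $(\alpha,\beta)$ with the independent weights $(-1,0)$ and $(1,-2)$. This yields $\alpha\partial_\alpha$ and $\beta\partial_\beta$. The remaining directions come from the transitive action of $SO(V)$ on $Q$.
\end{proof}

For a constructible function $\varphi$ on $V$, let $c_*(\varphi)\in A^*(Y)_\QQ$ be the Chern--Schwartz--MacPherson class \cite{Mac74} of its extension by zero. Define the \textbf{class} of $\varphi$, and a linear form $\tau$ on $A^*(Y)_\QQ$, by
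\[
s(\varphi):=c_*(\varphi)/c(\cT_Y),\qquad \tau(\sigma):=\deg\big(c(\cT_Y)\,\sigma\big).
\]
Then $\int\varphi=\tau(s(\varphi))$. As $\Gamma$ is connected, $s(\gamma\varphi)=s(\varphi)$ for all $\gamma\in\Gamma$.

We compute $c_*$ as follows. Let $X$ be a complete toroidal (that is, log smooth) variety with log tangent bundle $\cT_X$, and let $\pi:X\to Y$ be a morphism that embeds the interior $X^\circ$. Then
\begin{equation}\label{eq:csm}
c_*(1_{X^\circ})=\pi_*\big(c(\cT_X)\cap[X]\big).
\end{equation}
For simple normal crossing (snc) boundaries this is \cite[Theorem 1]{Alu99}. The general case follows by a toroidal resolution \cite{Niz06}, under which $\cT_X$ pulls back to the log tangent bundle.

We call a constructible function on $V$ \textbf{conic} if it is invariant under scaling. A conic function $\psi$ induces a function on $\PP^{d-1}\setminus Q$, and we write $\psi_\infty$ for its extension by zero to $\PP^{d-1}=D_1$.

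\begin{thm}\label{thm:trans}
Let $\psi$ be conic, and let $\varphi$ be any constructible function on $V$.
\begin{enumerate}
\item[(a)] The restriction of $c_*(\psi)$ to $D_1$ is $c_*(\psi_\infty)$.
\item[(b)] For general $\gamma\in\Gamma$ we have $s(\varphi\cdot\gamma\psi)=s(\varphi)\,s(\psi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Both claims are clear for $\psi=1_{\{0\}}$. By linearity, we may assume that $\psi=1_Z$, where $Z$ is the punctured cone over a smooth irreducible locally closed $B\subseteq\PP^{d-1}$, and that either $B\subseteq Q$ or $B\cap Q=\emptyset$.

We first compactify $Z$. Choose an snc compactification $\overline B\to\PP^{d-1}$ of $B$, and pull back the $\PP^1$-bundle $\operatorname{Bl}_0\PP^d\to\PP^{d-1}$. This gives an snc compactification $P$ of $Z$ with a map to $\PP^d$. The ideal of $Q$ pulls back locally to $(t,\mu)$, where $t$ defines the section at infinity and $\mu$ is the pullback of $q$ to $\overline B$. Here $\mu=0$ if $B\subseteq Q$. Otherwise $\mu$ is a unit times a monomial in the boundary equations. The normalized blow-up $X$ of this ideal is therefore toroidal with interior $Z$, and it has a morphism $\pi:X\to Y$.

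If $B\subseteq Q$, then $\pi(X)$ misses $D_1$. Otherwise $\pi^{-1}(D_1)$ lies in the smooth chart $t=\mu\alpha$, where it is the reduced divisor $\{\alpha=0\}\cong\overline B$. The restriction of $\cT_X$ to this divisor is an extension of $\cT_{\overline B}$ by a trivial line bundle. Hence \eqref{eq:csm} proves (a). Moreover $\pi^{-1}(D_1\cap D_2)$ is either empty or equal to $\{\alpha=\mu=0\}$, so
\begin{equation}\label{eq:flat}
\codim_X\pi^{-1}(O)\geq\codim_YO\quad\text{for every $\Gamma$-orbit $O\subset Y$.}
\end{equation}

For (b), we may assume that $\varphi=1_{Z'}$ with $Z'$ smooth, irreducible, and locally closed. Choose an snc compactification $\pi':X'\to Y$ of $Z'$. Give every variety the log structure defined by its boundary, and give $\Gamma$ the trivial one. By Lemma~\ref{lem:loghom}, the map $\Gamma\times X\to Y$ sending $(\gamma,x)$ to $\gamma\pi(x)$ is surjective on log tangent spaces. It is thus log smooth \cite[Proposition 3.12]{Kat89}. Consequently the fiber product $\mathcal X=(\Gamma\times X)\times_YX'$ of fine saturated log schemes is toroidal. It is finite over the ordinary fiber product, and hence proper over $\Gamma$. Generic smoothness, applied to each stratum of $\mathcal X$, shows that $\mathcal X\to\Gamma$ is log smooth over a dense open set. A general fiber $X_\gamma$ is therefore complete and toroidal, with dense interior $\gamma Z\cap Z'$. Omitting pullbacks, it carries an exact sequence
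\begin{equation}\label{eq:seq}
0\to\cT_{X_\gamma}\to\cT_X\oplus\cT_{X'}\to\cT_Y\to0.
\end{equation}

Let $W_\gamma\subseteq X\times X'$ be the preimage of the diagonal $\Delta\subset Y\times Y$ under $\gamma\pi\times\pi'$, and set $e=\dim X+\dim X'-d$. We apply Kleiman's theorem \cite{Kle74} on each orbit. Over an orbit $O\neq V$, the dimension of $W_\gamma$ is at most
\[
\dim\pi^{-1}(O)+\dim\pi'^{-1}(O)-\dim O\leq e-1,
\]
by \eqref{eq:flat} and because $\pi'^{-1}(O)$ lies in the boundary of $X'$. Over $V$, the intersection $\gamma Z\cap Z'$ is transverse, and the rest of $W_\gamma$ has dimension less than $e$. It follows that $[X_\gamma]$ pushes forward to the refined intersection class $\Delta^![X\times X']$. Now \eqref{eq:csm}, \eqref{eq:seq}, and the projection formula give
\[
c(\cT_Y)\,c_*(1_{\gamma Z\cap Z'})=c_*(1_{\gamma Z})\,c_*(1_{Z'}),
\]
which is (b).
\end{proof}

We next put coordinates on $A^*(Y)_\QQ$. Let $h$ be the class of the closure of a general hyperplane of $V$, and $\xi$ that of a general sphere $\{q(x)+\langle a,x\rangle+b=0\}$. Then $\xi-h=[D_1]$. Closures of spheres miss $D_1$, so $\xi(\xi-h)=0$. We also have $\deg h^d=1$ and $\deg\xi h^{d-1}=2$. Since $Q$ has odd dimension, the blow-up formula shows that $A^*(Y)_\QQ$ has ranks $1,2,\ldots,2,1$. For $0<i<d$, the intersection matrix of $h^i,\xi^i$ with $h^{d-i},\xi^{d-i}$ is $\left(\begin{smallmatrix}1&2\\2&2\end{smallmatrix}\right)$, which is invertible. Hence the pairing $\tau(\sigma\sigma')$ is nondegenerate, and we may identify $A^*(Y)_\QQ$ with the ring
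\[
\cA:=\{(f,g)\in R^2\mid f(0)=g(0)\}\,/\,\QQ\cdot(z^d,2z^d)
\]
by sending $\frac h{1+h}$ to $(-z,-z)$ and $\frac\xi{1+\xi}$ to $(-z,0)$. Restriction to $D_1$ sends $(f,g)$ to $g$ modulo $z^d$.

Both linear systems are free of base points. By \eqref{eq:csm}, Bertini's theorem, and adjunction, cutting a function with a general hyperplane multiplies its class by $\frac h{1+h}$. Cutting with a general sphere multiplies it by $\frac\xi{1+\xi}$. In particular,
\begin{equation}\label{eq:linear}
s(1_A)=(-1)^b(z^b,z^b)\quad\text{for a nondegenerate subspace $A$ of codimension $b$.}
\end{equation}
The next lemma recovers a class from Euler characteristics of linear sections.

\begin{lemma}\label{lem:sections}
Let $s(\psi)=(f,g)$. Let $M_i\subseteq V$ be a general linear subspace of dimension $i$, and let $x\in V$ be general. Then
\[
\sum_{i=0}^d(-z)^i\int_{x+M_i}\psi=\frac{2f-(1+z)g}{1-z^2}\quad\text{in }R.
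\]
If $\psi$ is conic, then also
\[
\sum_{i=1}^d(-z)^{i-1}\int_{\PP M_i}\psi_\infty\equiv\frac g{1-z^2}\pmod{z^d}.
\]
\end{lemma}

\begin{proof}
We claim that $\tau(f,g)=-[z^d]\frac{2f-(1+z)g}{1-z^2}$. On the class $((-z)^b,(-z)^b)$ of an affine space, both sides are $1$. On the class $((-z)^b,0)$ of a smooth affine quadric of codimension $b\geq1$, both sides are $1+(-1)^{d-b}$. These classes span $\cA$, so the claim holds. Applying it to $(-z)^{d-i}(f,g)$ gives the first formula.

By Theorem~\ref{thm:trans}(a) we have $c_*(\psi_\infty)=g\cdot c_*(1_{\PP^{d-1}\setminus Q})$. Since $\chi(\PP M_i\setminus Q)=[i\text{ odd}]$, the degree of $p\cdot c_*(1_{\PP^{d-1}\setminus Q})$ is $[z^{d-1}]\frac p{1-z^2}$ for every polynomial $p$ in $z$. Taking $p=(-z)^{d-i}g$ gives the second formula.
\end{proof}

\section{The class of a convolution}\label{sec:conv}

For $0\leq b\leq d$, put $a=d+1-b$ and
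\[
\kappa_b:=Jz^b=\frac{1+z}{1-z}(1-z^a-z^b),\qquad
\epsilon_b:=\Pi(z^b,z^b)=(\kappa_b-z^b,\ \kappa_b-z^a-z^b).
\]
The pair attached to a leaf in Theorem~\ref{thm:main} is $\epsilon_d$.

\begin{lemma}\label{lem:waveclass}
If $A$ is nondegenerate of dimension $j$ and codimension $b$, then $s(w_A)=(-1)^j\epsilon_b$.
\end{lemma}

\begin{proof}
Let $\psi=(-1)^jw_A$ and $s(\psi)=(f,g)$. By \eqref{eq:R2} we have $\int_{x+M_i}w_A=w_{A+M_i}(x)$. By \eqref{eq:wave}, this is $(-1)^{i+j}$ for $i<b$ and $1$ for $i\geq b$. Lemma~\ref{lem:sections} gives
\begin{equation}\label{eq:first}
2f-(1+z)g=(1-z^2)\Big(\frac{1-z^b}{1-z}-\frac{z^b}{1+z}\Big)=1+z-2z^b.
\end{equation}
The pair $\epsilon_b$ satisfies the same equation. An element of $\cA$ is determined by $2f-(1+z)g$ together with $g$ modulo $z^d$, so it remains to find the latter.

Put $q'=q\circ\pi_A$. We may take $A$ and $M_i$ to be real, as real subspaces are Zariski dense in the Grassmannian. The eigenvalues of $q'$ relative to $q$ on $M_i$ are then given by the principal angles between $M_i$ and $A$. For general $M_i$, the eigenvalue $0$ has multiplicity $(i-b)_+$, the eigenvalue $1$ has multiplicity $(i-j)_+$, and all others are simple. The number of nonzero eigenvalues of odd multiplicity is therefore
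\[
\nu=i-(i-j)_+-(i-b)_++[(i-j)_+\text{ odd}].
\]
The complement of a projective quadric has Euler characteristic $1$ if the rank is odd, and $0$ if it is even. Consider the set $\{(y,\lambda)\in\PP M_i\times\CC^*\mid q'(y)\neq\lambda q(y)\}$. Projection to $\CC^*$ shows that its Euler characteristic is $(-1)^i\nu$. Projection to $\PP M_i$ shows that it is $-\chi(\PP M_i\cap\{qq'\neq0\})$. Thus \eqref{eq:wave} gives
\[
\int_{\PP M_i}\psi_\infty=(-1)^{i-1}\nu+(-1)^j[(i-b)_+\text{ odd}]=(-1)^{i-1}\big(\nu-[(i-b)_+\text{ odd}]\big),
\]
where the last step uses that $j+b$ is odd. By Lemma~\ref{lem:sections},
\[
g\equiv(1-z^2)\Big(\frac{1-z^j-z^b}{(1-z)^2}+\frac{z^j-z^b}{1-z^2}\Big)\equiv\kappa_b-z^{j+1}-z^b\pmod{z^d}.
\]
Since $a=j+1$, this is the second component of $\epsilon_b$.
\end{proof}

\begin{prop}\label{prop:conv}
The operator $\Pi$ descends to $\cA$, and is self-adjoint for the pairing $\tau(\sigma\sigma')$. For every constructible function $\varphi$ on $V$ we have $s(w*\varphi)=-\Pi\, s(\varphi)$.
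\end{prop}

\begin{proof}
If $F(0)=G(0)$, then both components of $\Pi(F,G)$ have constant term $2F(1)-G(1)-2F(0)$. Also $\Pi(z^d,2z^d)=-(z^d,2z^d)$. So $\Pi$ descends to $\cA$.

We claim that $\Pi\epsilon_b=-\epsilon_b$. For $b=0$ this holds because $\epsilon_0=-(1,1)$. For $b\geq1$, the polynomial $K=(1+z)(1-z^a)(1-z^b)/(1-z)$ has leading term $-z^{d+1}$, vanishes at $1$, and satisfies $z^{d+1}K(1/z)=-K$. The representative of $\kappa_b$ is $K+z^{d+1}$, and so
\begin{equation}\label{eq:kappa}
\kappa_b(1)=1,\qquad\kappa_b^\vee=1-\kappa_b,\qquad J\kappa_b=0.
\end{equation}
Write $\epsilon_b=(F,G)$. Since $Jz^a=Jz^b=\kappa_b$, we have $J(2F-G)=0$ and $JF=-\kappa_b$. Moreover $F+F^\vee=1-z^a-z^b$ and $F(1)-G(1)=1$. The claim follows.

Call the conic functions $1_A$ and $w_A$, for nondegenerate $A$, \textbf{test functions}. Their classes span $\cA$, by \eqref{eq:linear} and because the two components of $\epsilon_b$ differ by $z^{d+1-b}$. Equation \eqref{eq:idem}, Lemma~\ref{lem:waveclass}, and the claim show that $s(w*\psi)=-\Pi s(\psi)$ for every test function $\psi$.

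The function $w$ is invariant under $\CC^*\times SO(V)$. Fubini's theorem thus gives $\int(w*\varphi)\cdot\gamma\psi=\int\varphi\cdot\gamma(w*\psi)$ for all $\gamma\in\Gamma$. Let $\psi$ be a test function, and apply Theorem~\ref{thm:trans}(b) to both sides. We obtain
\[
\tau\big(s(w*\varphi)\,s(\psi)\big)=-\tau\big(s(\varphi)\,\Pi s(\psi)\big).
\]
Letting $\varphi$ be a test function shows that $\Pi$ is self-adjoint. The formula for arbitrary $\varphi$ then follows from the nondegeneracy of the pairing.
\end{proof}

\section{Induction on the tree}\label{sec:ind}

The functions $u_v$ of Proposition~\ref{prop:integral} need not be translates of conic functions. We show that they nevertheless obey the product formula, by moving each convolution onto the other factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\sigma_v\in\cA$ by $\sigma_v=\epsilon_d$ for a leaf, and $\sigma_v=-\Pi(\prod_c\sigma_c)$ for an internal vertex. We claim that for every vertex $v\neq0$ and every fixed constructible function $\varphi$ on $V$,
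\begin{equation}\label{eq:claim}\tag{$\dagger$}
s(\varphi\cdot u_v)=s(\varphi)\,\sigma_v\quad\text{for general positions $x_i$ of the leaves at or below $v$.}
\end{equation}
For a leaf $i$, we have $u_i=\gamma w$ whenever $\gamma(0)=x_i$. So \eqref{eq:claim} follows from Theorem~\ref{thm:trans}(b) and Lemma~\ref{lem:waveclass}.

Let $v$ be internal. Distinct children of $v$ involve disjoint sets of leaves, so we may apply \eqref{eq:claim} to the children one at a time. Together with Proposition~\ref{prop:conv}, this gives
\begin{equation}\label{eq:number}
\int\varphi\, u_v=\int(w*\varphi)\prod_cu_c=-\tau\Big(\Pi s(\varphi)\cdot\prod_c\sigma_c\Big)=\tau\big(s(\varphi)\,\sigma_v\big)
\end{equation}
for general leaf positions. Now let $\psi$ be a test function, and consider $\int\varphi\cdot\gamma\psi\cdot u_v$ as a function of $\gamma$ and the leaf positions. If we choose $\gamma$ first, then \eqref{eq:number} and Theorem~\ref{thm:trans}(b) show that its general value is $\tau(s(\varphi)\sigma_v\,s(\psi))$. If we choose the leaf positions first, then Theorem~\ref{thm:trans}(b) shows that its general value is $\tau(s(\varphi u_v)\,s(\psi))$. Finitely many classes $s(\psi)$ span $\cA$, so \eqref{eq:claim} holds for $v$.

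Finally take $v=\rho$ and $\varphi=1_{\{0\}}$, whose class is $-(z^d,z^d)$. Since $\sigma_\rho=(-1)^m(f_\rho,g_\rho)$, Equation~\eqref{eq:number} gives $u_\rho(0)=(-1)^mf_\rho(0)$. Proposition~\ref{prop:integral} completes the proof.
\end{proof}

\begin{ex}\label{ex:13}
Let $n=d=5$, and let $T$ be the binary tree with cherries $\{1,2\}$, $\{3,4\}$, and $\{0,5\}$. We compute in $\cA$ and write polynomials as lists of coefficients. Each of the clades $\{1,2\}$ and $\{3,4\}$ has $f=(1,2,1,0,-2,-2)$ and $g=(1,2,0,0,-2,-2)$. The clade $\{1,2,3,4\}$ then has
\[
f=(5,16,16,-4,-19,-8),\qquad g=(5,14,8,-8,-14,2).
\]
At $\rho$ we find $F(1)=10$, $G(1)=-3$, and $F(0)=5$. So $\rmld(\cL_T)=13$, while the caterpillar has ML degree $17$.

Here is an independent check. After conditioning on the three differences within the cherries, the likelihood problem becomes that of minimizing the squared area of a triangle whose vertices move on three general lines. The Newton polytope of this polynomial is $[0,2]^3\cap\{y_1+y_2+y_3\leq4\}$, for which Kouchnirenko's count \cite{Kou76} is $40-24+6-1=21$. Eight of the critical points are triangles with three isotropic sides. These give singular covariance matrices, and $21-8=13$.
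\end{ex}

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
The image of $\Pi$ in $\cA$ is spanned by $\epsilon_1,\ldots,\epsilon_d$, because $\epsilon_0=-\epsilon_1$ in $\cA$. Let $(f,g)\in R^2$ be a linear combination of these pairs, and put $\mu=f(0)$. Checking on each $\epsilon_b$ with \eqref{eq:kappa}, we find
\[
f(1)=0,\quad g(1)=-\mu,\quad g^\vee=-z(g+\mu),\quad 2(f+f^\vee)=(1-z)(g+\mu).
\]
Adding a leaf replaces $(f,g)$ by $(f',g')=\Pi(F,G)$, where $F=(1+z)f-2\mu z^d$ and $G=g-2\mu z^d$. The relations above give $G(1)=-3\mu$ and, modulo $z^d$,
\[
\frac{2(F(1)-F-F^\vee)}{1-z}=\frac{1+z}z(2f-g-\mu)-4\mu,\qquad JG=-(1+z)(g+3\mu).
\]
The first left-hand side equals both $g'+G(1)$ and $2JF/(1+z)$. Hence, modulo $z^d$,
\begin{equation}\label{eq:rec}
g'=\frac{1+z}z(2f-g-\mu)-\mu,\qquad f'=(1+z)(g'+g-f).
\end{equation}
As $d$ may be arbitrarily large, we can read \eqref{eq:rec} as a recursion for polynomials $(f_n,g_n)$, with $(f_1,g_1)=(1+z,1)$ and $\mu_n=f_n(0)$. Let $\mathbf f$, $\mathbf g$, and $\mathbf m$ be the generating series in $t$ of $f_n$, $g_n$, and $\mu_n$. The second equation in \eqref{eq:rec} becomes $(1+t+tz)\,\mathbf f=(1+z)(1+t)\,\mathbf g$. The first then becomes
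\[
\frac{z-(t+t^2)(1+z)^2}{1+t+tz}\,\mathbf g=t\big(z-(1+2z)\,\mathbf m\big).
\]
Substitute for $z$ the series $\zeta\in t\QQ[[t]]$ with $\zeta=(t+t^2)(1+\zeta)^2$. We get $\mathbf m=\zeta/(1+2\zeta)$, so that $\mathbf m(1-2\mathbf m)=(t+t^2)(1-\mathbf m)^2$. Solving this quadratic gives the stated series. Its unique singularity of smallest modulus is the square root branch point $t=(\sqrt2-1)/2$, which gives the asymptotics.
\end{proof}

\section{Toeplitz matrices and parity}\label{sec:toep}

For binary forms $f,g$ of degree $n$, the \textbf{B\'ezoutian} $\Bez(f\wedge g)\in\mathbb S^n$ is the coefficient matrix of
\[
\frac{f(x,y)g(x',y')-f(x',y')g(x,y)}{xy'-x'y}.
\]
It is an injective linear function of $f\wedge g$. By a classical theorem of Lander (see \cite{HR84}), the inverses of invertible Hankel matrices are exactly the B\'ezoutians of coprime pairs. We combine this with an inclusion-exclusion over common factors.

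\begin{proof}[Proof of Theorem~\ref{thm:toep}]
Let $E$ be the permutation matrix that reverses the coordinates, and let $\omega$ exchange $x$ and $y$. A matrix $\Sigma$ is symmetric Toeplitz if and only if $\Sigma E$ is Hankel and commutes with $E$. Since $E\Bez(f\wedge g)E=-\Bez(\omega f\wedge\omega g)$, a nonzero B\'ezoutian commutes with $E$ exactly when its pencil is spanned by an $\omega$-invariant form and an $\omega$-anti-invariant form. Write $n=2b+1+\alpha$ with $\alpha\in\{0,1\}$, and put $u=x+y$ and $v=x-y$. These two forms are
\[
uF(u^2,v^2),\ vG(u^2,v^2)\quad\text{if }\alpha=0,\qquad
F(u^2,v^2),\ uvG(u^2,v^2)\quad\text{if }\alpha=1,
\]
with $\deg F=b+\alpha$ and $\deg G=b$. The projectivized set of inverses of matrices in $\operatorname{Toep}_n$ is thus linearly isomorphic to the open subset $U_n$ of the Segre variety $\PP^{b+\alpha}\times\PP^b$ where the two forms are coprime.

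For a locally closed subset $U$ of a projective space with hyperplane class $H$, set $P_U(t)=\deg(c_*(1_U)e^{-tH})$. The complement in $U$ of a general hyperplane has Euler characteristic $\deg(c_*(1_U)/(1+H))$. By Proposition~\ref{prop:euler}, we therefore obtain $(-1)^\alpha\rmld(\operatorname{Toep}_n)$ from $P_{U_n}(t)$ by replacing each $t^l$ with $l!$.

The complement of $1-\beta$ coordinate hyperplanes in $\PP^i$ has $c_*=(1+H)^{i+\beta}$. Its polynomial is thus the Laguerre polynomial $L_i^{(\beta)}(t)=\sum_l\binom{i+\beta}{i-l}(-t)^l/l!$. Let $O_i\subseteq\PP^i$ consist of the forms of degree $i$ that vanish at neither $0$ nor $\infty$. Let $U_n'\supseteq U_n$ be the locus where neither $u$ nor $v$ is a common factor. Then $U'_n$ is $\CC^b\times\CC^b$ if $\alpha=0$, and $O_{b+1}\times\PP^b$ if $\alpha=1$. Using $L_{b+1}^{(-1)}=-\frac t{b+1}L_b^{(1)}$, we get
\[
P_{O_i}=L_i^{(-1)}(t),\qquad P_{U_n'}=(-t)^\alpha\frac{b!}{(b+\alpha)!}L_b^{(\alpha)}(t)^2 .
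\]
Multiplying $F$ and $G$ by a common factor defines a bijection $\bigsqcup_{i=0}^bO_i\times U_{n-2i}\to U_n'$. On each piece it extends to a morphism of the ambient products of projective spaces, and $H$ pulls back to $2H_{O_i}+H_{U_{n-2i}}$. Since $c_*$ commutes with pushforwards and products, $P_{U'_n}(t)=\sum_iP_{O_i}(2t)P_{U_{n-2i}}(t)$.

The generating function of the Laguerre polynomials and the Hardy--Hille formula \cite[\S5.1]{Sze75} state that
\begin{align*}
\sum_iL_i^{(-1)}(2t)\lambda^i&=e^{-2t\lambda/(1-\lambda)},\\
\sum_b\frac{b!}{(b+\alpha)!}L_b^{(\alpha)}(t)^2\lambda^b&=e^{-2t\lambda/(1-\lambda)}\sum_k\frac{t^{2k}\lambda^k}{k!\,(k+\alpha)!\,(1-\lambda)^{2k+\alpha+1}}.
\end{align*}
Dividing the second series by the first, we conclude that
\[
P_{U_n}(t)=(-1)^\alpha\sum_{k=0}^b\binom{b+k+\alpha}{2k+\alpha}\frac{t^{2k+\alpha}}{k!\,(k+\alpha)!}.
\]
Therefore $\rmld(\operatorname{Toep}_n)=\sum_k\frac{(b+k+\alpha)!}{(b-k)!\,k!\,(k+\alpha)!}=D(b+\alpha,b)$.
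\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
After a real congruence we may assume that $I\in\cL$. An invertible $\Sigma\in\cL$ with inverse $K$ is critical if and only if $KSK-K$ is orthogonal to $\cL$ under the trace pairing. Pairing with $\Sigma$ and with $I$ gives
\[
\trace(SK)=n\qquad\text{and}\qquad\trace(KSK)=\trace K.
\]
Let $S$ be real and tend to $I$. By the second equation, the real solutions $K$ remain bounded. Any limit of them satisfies $\trace\big((K-I)^2\big)=n-2n+n=0$, and so equals $I$. For $S=I$, the point $\Sigma=I$ is critical, with nondegenerate Hessian $B\mapsto-\trace(B^2)$. By the implicit function theorem, there is exactly one real critical point for every real $S$ near $I$, and it is nondegenerate. Such matrices $S$ are Zariski dense, and the non-real critical points come in conjugate pairs.
\end{proof}

\begin{rem}
Theorem~\ref{thm:toep} identifies an ML degree with a number of lattice paths, whereas the recursion in Theorem~\ref{thm:main} involves cancellation. We do not know a family of combinatorial objects on $T$ that is counted by $\rmld(\cL_T)$.
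\end{rem}

\end{document}
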